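\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\minisec}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}

\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

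\title{\sc Prescribed Enumerations of Well-Quasi-Ordered Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is an absolute constant $K$ such that every integer sequence of the form $c\gamma^n+O(\beta^n)$, with $c>0$, $\beta\ge1$ and $\gamma\ge K\beta$, agrees from some point on with the enumeration of a well-quasi-ordered permutation class. This strengthens the theorem of Brignall and Vatter that such classes have uncountably many enumerations. It follows that, up to adding rational functions, the generating functions of well-quasi-ordered classes are precisely the convergent power series with integer coefficients. We also show that every well-quasi-ordered class lies in a well-quasi-ordered class with a rational generating function.
\end{abstract}

\section{Introduction}

Well-quasi-order was once expected to force a permutation class to have a tame enumeration. Brignall and Vatter~\cite{BV} refuted this by finding uncountably many well-quasi-ordered classes with different enumerations. Their argument tells these enumerations apart, but does not identify any of them. We show that the enumeration can be chosen in advance, subject only to being close to a geometric progression. Definitions and background follow the statement.

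\begin{theorem}\label{thm-main}
There is an absolute constant $K$ with the following property. Let $c>0$, $\beta\ge1$ and $\gamma\ge K\beta$ be real numbers, and let $(a_n)$ be any sequence of integers with
\[
	a_n=c\gamma^n+O(\beta^n).
\]
Then there is a well-quasi-ordered permutation class $\C$ with $|\C_n|=a_n$ for all sufficiently large $n$. Moreover, $\C$ can be chosen to contain any given well-quasi-ordered class $\W$ with $|\W_n|=O(\beta^n)$.
\end{theorem}

For example, for every real $\gamma\ge K$, some well-quasi-ordered class has exactly $\lfloor\gamma^n\rfloor$ members of each large length $n$. We may also add an arbitrary sequence of zeros and ones to these numbers, which recovers the theorem of Brignall and Vatter. Small lengths must be excluded because $|\C_n|\le n!$.

A permutation $\pi$ \emph{contains} $\sigma$ if some subsequence of $\pi$ is in the same relative order as $\sigma$. A \emph{class} is a set $\C$ of permutations closed downward under containment, and it is \emph{well-quasi-ordered} (\emph{wqo}) if it has no infinite antichain. We write $\C_n$ for its members of length $n$, and its generating function is $\sum_{n\ge0}|\C_n|x^n$. The \emph{sum} $\sigma\oplus\tau$ places $\tau$ above and to the right of $\sigma$, and the \emph{skew sum} $\sigma\ominus\tau$ places it below and to the right. Every permutation is uniquely a sum of (nonempty) sum indecomposable permutations, its \emph{sum components}. Higman's lemma~\cite{Higman} states that the finite sequences over a wqo set are wqo under termwise domination by a subsequence. In particular, the sum closure of a wqo class is wqo.

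The classes of~\cite{BV} are built from pin sequences and a family of binary languages due to Pouzet. The growth rates of such pin classes have since been studied by Jarvis~\cite{Jarvis} and by Brignall and Jarvis~\cite{BJ}. More is known about prescribing enumerative behaviour when well-quasi-order is not required. Following Albert and Linton~\cite{AL}, Vatter~\cite{V10} and Bevan~\cite{Bevan18} showed that every sufficiently large real number is the growth rate of a class. Albert, Brignall, and Vatter~\cite{ABV} showed that every proper class lies in a class with a rational generating function. These constructions adjust a count by including or omitting members of an infinite antichain, and that device is not available in a wqo class.

A wqo class is proper, so it grows at most exponentially by the Marcus--Tardos theorem~\cite{MT}. Taking $a_n=q^n+b_n$ for a large integer $q$ in Theorem~\ref{thm-main}, we see that modulo rational functions there is no other restriction.

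\begin{corollary}\label{cor-universal}
A power series $\sum b_nx^n$ with integer coefficients differs by a rational function from the generating function of some wqo permutation class if and only if it has positive radius of convergence.
\end{corollary}

Taking $a_n=q^n$ gives the wqo analogue of the theorem of Albert, Brignall, and Vatter.

\begin{corollary}
Every wqo permutation class is contained in a wqo permutation class with a rational generating function.
\end{corollary}

The proof has two halves. In Section~\ref{sec-words} we construct wqo languages with a prescribed number of words of each length. Sections~\ref{sec-paths}--\ref{sec-adjustable} turn them into wqo classes whose generating functions can be adjusted term by term. These generating functions have poles that we do not want, and the second half of the proof removes them. Section~\ref{sec-dominant} produces a class with growth rate exactly $\gamma$, Section~\ref{sec-construction} assembles $\C$, and Section~\ref{sec-exact} chooses its parameters. Section~\ref{sec-concluding} discusses what remains open.

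\section{Words with a Prescribed Number of Factors}\label{sec-words}

A \emph{factor} of a word is a consecutive subword. We call an infinite factor-closed language \emph{uniformly recurrent} if each of its words is a factor of all its sufficiently long words. Over a finite alphabet, such a language is wqo under the factor order. Uniformly recurrent languages of exponential growth go back to Grillenberger~\cite{Grillenberger}; see~\cite{GMZ,MM} for constructions of words with approximately prescribed numbers of factors. We need exact numbers, and we begin with an approximate statement.

\begin{lemma}\label{lem-filler}
Let $q\ge100$ and $1=y_0<y_1<\cdots$ be integers. Take an alphabet with $q$ symbols of each \emph{level} $\ell\ge0$, and give the symbols of level $\ell$ \emph{size} $y_\ell$. There is a factor-closed language $\V$ over this alphabet such that
\begin{enumerate}
\item[(i)] for each $n\ge0$, the number of words of $\V$ of total size $n$ is between $q^n/2$ and $2q^n$, and
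\item[(ii)] for each $j$, only finitely many words of $\V$ have all their levels less than $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\sum_\ell q^{1-y_\ell}$, so $1<\lambda\le q/(q-1)$. We choose levels independently at random, taking $\ell$ with probability $\pi_\ell=q^{1-y_\ell}/\lambda$. By Harris's inequality~\cite{Harris}, two increasing events are then positively correlated, while an increasing and a decreasing event are negatively correlated.

Fix $0<\eta\le1/100$ with $\lambda(1-\eta)^2\ge1$, and positive integers $N_j$ with $\sum_{j\ge1}(1-\pi_j)^{N_j}\le\eta$. A finite sequence of levels is \emph{good} if, for every $j\ge1$, any $2N_j$ consecutive terms include one that is at least $j$. It has a \emph{safe end} if there is no $j$ for which it ends with $N_j$ terms less than $j$, and a \emph{safe start} is defined similarly. These are increasing events, and each of the last two has probability at least $1-\eta$. A good sequence with a safe end, followed by a good sequence with a safe start, is good. The probability $P_m$ that a sequence of $m$ terms is good therefore satisfies
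\[
	(1-\eta)^2P_mP_{m'}\le P_{m+m'}\le P_mP_{m'}.
\]
By Fekete's lemma there is $\theta\le1$ with $\theta^m\le P_m\le(1-\eta)^{-2}\theta^m$ for all $m$. As $P_1=1$, we have $\theta\ge(1-\eta)^2$, so $t=q/(\lambda\theta)$ lies in $[q-1,q]$.

Give a sequence with $m$ terms and total size $n$ the \emph{mass} $t^mq^{-n}$. This is $\theta^{-m}$ times its probability, so the good sequences with $m$ terms have total mass between $1$ and $(1-\eta)^{-2}$. Let $\mu_n$ be the total mass of the good sequences of size $n$. We claim that $0.9\le\mu_n\le1.1$.

We prove the upper bound by induction. A good sequence of size $n$ with a safe end can be extended to a good sequence with $n$ terms by any good sequence with a safe start and the right number of terms. These extensions have total mass at least $1-\eta$, and the result determines its prefix of size $n$. So sequences with safe ends contribute at most $(1-\eta)^{-3}$ to $\mu_n$. Every other good sequence ends, for some $j$, with a good sequence of $N_j$ terms less than $j$. By Harris's inequality, these endings have total mass at most $\eta(1-\eta)^{-2}$. Hence $\mu_n\le(1-\eta)^{-3}+1.1\,\eta(1-\eta)^{-2}\le1.1$.

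For the lower bound, a good sequence with $n$ terms has either a prefix of size $n$, or a prefix of size $n-i$ followed by a term $\ell$ with $1\le i<y_\ell$. Thus
\[
	1\le(1-\eta)^{-2}\Big(\mu_n+1.1\,\theta^{-1}\sum_\ell\pi_\ell(y_\ell-1)\Big).
\]
The sum is at most $\sum_i iq^{-i}\le0.02$, so $\mu_n\ge0.9$.

R\'enyi~\cite{Renyi} showed that the factors of greedy base-$t$ expansions, which use $\lceil t\rceil\le q$ digits, number between $t^m$ and $t^{m+1}/(t-1)$ at each length $m$. Regard a symbol as a level together with one of $q$ digits. Let $\V$ consist of the words whose levels form a good sequence and whose digits form such a factor. Then (ii) is immediate, and (i) follows from the bounds on $\mu_n$.
\end{proof}

From now on our alphabet consists of $k$ \emph{row letters} and $k$ \emph{column letters}. A word is \emph{alternating} if the two kinds of letter alternate in it. In the next proof we top up a count using words with a special letter at each end, which is the idea of~\cite{ABV}. To prevent these words from forming an antichain, we plant each of them in all sufficiently long words.

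\begin{proposition}\label{prop-words}
Let $d\ge1000$ be an integer, let $k=201d$, and let $\zeta$ be an alternating word. There is an $n_0$ such that to each integer sequence $(m_n)_{n\ge n_0}$ with
\[
	10^4d^n\le m_n\le 2\cdot10^4d^n
\]
we can assign a uniformly recurrent language $\LL$ of alternating words, containing $\zeta$, with $|\LL_n|=m_n$ for all $n\ge n_0$. For $n\ge n_0$, the words of $\LL$ of length at most $n$ depend only on $m_{n_0},\dots,m_n$.
\end{proposition}

\begin{proof}
Call $d$ letters of each kind \emph{plain} and the other $200d$ \emph{marks}, and number the marks of each kind. Fix a row mark $\rho$ and a column mark $\chi$. A \emph{pair} is a plain row letter followed by a plain column letter. Let $Z_0$ be empty, and let $Z_1$ be an alternating word of length at least $4$ that contains $\zeta$, begins with $\rho$ and ends with $\chi$. We will define
\[
	Z_{j+1}=Z_j\varphi_jZ_j\qquad(j\ge1),
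\]
and $\LL$ will be the set of factors of the words $Z_j$. Write $z_j=|Z_j|$ and $n_0=z_1+1$.

\minisec{The words $\varphi_j$}
Fix a sequence $(n_j)_{j\ge1}$ with $2\le n_j\le j+1$ in which each integer $n\ge2$ occurs infinitely often. The length of $\varphi_j$ will be the least even integer greater than $n_j$. Thus the numbers $z_j$ are known in advance, and $n_j<z_j$. A \emph{token of level $\ell$} is $Z_\ell$ followed by a pair. Apply Lemma~\ref{lem-filler} with $q=d^2$ and $y_\ell=z_\ell/2+1$, taking the tokens as symbols.

A \emph{core} is an expression $aub$ or $aurb$ in which $a$ is a column mark, $u\in\V$, $r$ is a plain row letter, and $b$ is a mark of the kind required for alternation. Its length is counted in letters. There are between $2\cdot10^4d^n$ and $8\cdot10^4d^n$ cores of each length $n\ge2$. A core is \emph{compulsory} if $a$ and $b$ have the same number; at most $d^n$ cores of length $n$ are compulsory. The \emph{frame} of a core is $\rho aub\chi$ or $\rho aurb$, respectively.

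Suppose that for each $n\ge 2$ we have chosen a set $\Phi_n$ of cores of length $n$ that includes the compulsory ones. As $j$ runs through the indices with $n_j=n$, let $\varphi_j$ cycle through the frames of $\Phi_n$ in a fixed order. This is a valid recursion, since $\varphi_j$ involves only tokens of levels less than $j$. For $\ell<\ell'$, the word $Z_{\ell'}$ begins with $Z_\ell\rho$. So no token is a prefix of another, and different cores spell different words.

\minisec{Uniform recurrence}
Fix $i\ge1$. By Lemma~\ref{lem-filler}(ii), the words of $\V$ with all levels less than $i$ have at most $\Gamma$ letters, for some $\Gamma$. By induction on $j\ge i$, the word $Z_j$ consists of copies of $Z_i$ separated by gaps of at most $\Gamma+4$ letters: in $Z_j\varphi_jZ_j$, apply the hypothesis to both copies of $Z_j$ and to the tokens of $\varphi_j$ of level at least $i$. Hence every sufficiently long word of $\LL$ contains $Z_i$.

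\minisec{Counting}
Let $Z^-$ be the left-infinite word that has every $Z_j$ as a suffix, and let $Z^+$ be the right-infinite word that has every $Z_j$ as a prefix. If $\varphi$ is the frame of a chosen core, then all finite factors of $Z^-\varphi Z^+$ lie in $\LL$. A \emph{window} is an interval of positions in such a word that does not lie within $Z^-$, within $Z^+$, or within the part $Z_\ell$ of one of the tokens of $\varphi$. Every $w\in\LL$ of length $n\ge n_0$ appears in a window, as we see by taking the least $j$ for which $w$ is a factor of $Z_{j+1}$.

First consider the windows of length $n$ that do not contain the whole core. Such a window misses $a$ or $b$, and changing the missed letter makes the core compulsory. It meets each of the parts $Z^\pm$ and $Z_\ell$ in a prefix or a suffix. So the set of words in these windows is determined by the first $n$ letters of $Z^+$ and the last $n$ letters of $Z^-$. Each such word has the form $Xu'Y$ with $u'\in\V$, where $X$ and $Y$ are as below and are not both of the second type. The last column bounds the sum of $d^{-|X|}$ or $d^{-|Y|}$ over all possibilities.
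\[
\begin{array}{llr}
X,\text{ first type}&\text{a suffix of $Z^-$, of $Z^-\rho$, or of $Z^-$ followed by a pair}&4\\
X,\text{ second type}&\text{a nonempty suffix of $Z^-\rho a$}&250\\
Y,\text{ first type}&\text{a prefix of a token or of $\chi Z^+$}&4\\
Y,\text{ second type}&\text{a prefix of $b\chi Z^+$ or of $rbZ^+$ that includes $b$}&500
\end{array}
\]
At most $2d^i$ words of $\V$ have $i$ letters, so these windows give at most $2(16+1000+2000)d^n=6032d^n$ words. The windows of length $n$ that contain a whole core of length less than $n$ give at most
\[
	\sum_{i\ge1}(i+1)\cdot8\cdot10^4d^{n-i}\le240d^n
\]
words. All words counted so far are determined by $\Phi_2,\dots,\Phi_{n-1}$. Indeed, if $j$ is least with $z_j\ge n$, then $Z_j$ involves only cores of lengths $n_i<z_i<n$, for $i<j$.

The remaining windows of length $n$ are the members of $\Phi_n$ themselves. If $\Phi_n$ contains only the compulsory cores, then $|\LL_n|<10^4d^n$. If it contains all cores of length $n$, then $|\LL_n|\ge2\cdot10^4d^n$. Adding one core to $\Phi_n$ increases $|\LL_n|$ by at most one. We therefore use only compulsory cores for $n<n_0$, and for $n=n_0,n_0+1,\dots$ in turn we add cores to $\Phi_n$, in a fixed order, until $|\LL_n|=m_n$. Then $\LL_n$ depends only on $m_{n_0},\dots,m_n$, and the shorter words of $\LL$ are factors of those in $\LL_n$.
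\end{proof}

\section{Paths in a Grid}\label{sec-paths}

A \emph{gridded permutation} is a permutation whose plot is divided into $k$ columns and $k$ rows, possibly empty, numbered from the left and from the bottom. We call the columns and rows \emph{lines}, and identify them with the letters of our alphabet. Cell $(i,j)$ is the intersection of column $i$ and row $j$. One point \emph{precedes} another in a column if it is to the left of it, and in a row if it is below it. A gridded permutation is specified by assigning a cell to each point and linearly ordering the points of each line.

We write $\sigma\boxplus\tau$ for the disjoint union of $\sigma$ and $\tau$ in which, in every line, the points of $\sigma$ precede those of $\tau$. We call $\sigma$ an \emph{initial summand} and $\tau$ a \emph{final summand}. Draw an arc $p\to q$ whenever $p$ precedes $q$ in some line. Every gridded permutation is the $\boxplus$-sum of the strong components of this digraph, taken in any topological order, and we call it \emph{$\boxplus$-indecomposable} if there is just one component. This is the $M$-sum decomposition of Bevan, Brignall, and Ru\v{s}kuc~\cite{BBR}.

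Given an alternating word $w=\ell_0\ell_1\cdots\ell_n$, the \emph{path} $\psi_w$ has points $p_1,\dots,p_n$, with $p_i$ in the lines $\ell_{i-1}$ and $\ell_i$. The points of each line are ordered by index, except that for $1\le i<n$, the point $p_{i+1}$ precedes $p_i$ in the line $\ell_i$. We say that these two points are \emph{swapped} in that line. Paths are relatives of the permutations of Murphy and Vatter~\cite{MV}, the grid pin sequences of Brignall~\cite{Brignall}, and the coils of~\cite{BBR}. Like the pin sequences of~\cite{BV}, they fall apart when a point is removed: deleting $p_i$ leaves
\begin{equation}\label{eq-delete}
	\psi_{\ell_0\cdots\ell_{i-1}}\boxplus\psi_{\ell_i\cdots\ell_n}.
\end{equation}

A \emph{path sum} is a $\boxplus$-sum of paths. Number its points consecutively, path by path, and write $t(p)$ for the number of $p$. Then
\begin{equation}\label{eq-time}
	t(p)\le t(q)+1\quad\text{whenever $p$ precedes $q$ in a line.}
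\end{equation}

\begin{lemma}\label{lem-basic}
In a path sum, each point forms an inversion with at most two points of its own cell. The permutations underlying path sums have no decreasing subsequence of length $4k$, and there are at most $(33k)^n$ of them of length $n$.
\end{lemma}

\begin{proof}
By \eqref{eq-time}, two points of one cell that form an inversion have consecutive numbers. This proves the first claim, and shows that a decreasing subsequence has at most two points in each of the at most $2k-1$ cells it meets.

For the count we may assume $n\ge k$, as otherwise $n!\le k^n$. Sorting each line by $t$ produces a $\boxplus$-sum of single points, and each such sum arises from at most $4^n$ path sums. Divide a sum of single points into layers by repeatedly removing all sources of its digraph. The points of a layer lie in different cells, and the sequence of these sets of cells determines the sum. Give each point outside the first layer a parent in the previous layer with which it shares a line. Now record the first layer with $k^2$ bits, and the children of each point in turn with $2k-1$ bits. Exactly $n$ of the bits are ones, so there are at most $\binom{3kn}{n}\le(3ek)^n$ records. Finally, $12e<33$.
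\end{proof}

\section{Unique Griddings}\label{sec-unique}

To count permutations exactly, we must recover a word from its path, and a gridding from its underlying permutation. Fix an alternating word $\zeta$ that contains every alternating word of length $11$ as a factor. An alternating word is \emph{rich} if it contains $2k$ disjoint occurrences of $\zeta$. The points of a path \emph{belonging to} an occurrence $\ell_a\cdots\ell_b$ of $\zeta$ are $p_{a+1},\dots,p_b$. They meet every cell.

\begin{lemma}\label{lem-word}
If $w$ is rich, then $\psi_w$ is $\boxplus$-indecomposable, and $\psi_v=\psi_w$ implies $v=w$.
\end{lemma}

\begin{proof}
There are arcs $p_{i+1}\to p_i$ for all $i$. The point $p_1$ is first in $\ell_0$, so it has an arc to a point belonging to the second occurrence of $\zeta$. From there we descend to a point of $\ell_n$ belonging to the first occurrence. This has an arc to $p_n$, which is last in $\ell_n$. Thus the digraph is strongly connected.

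Along a line $\ell$ of any path, adjacent points are alternately swapped and not swapped, and the first two are swapped if and only if $\ell\ne\ell_0$. For each line $\ell$, the word $w$ has a factor $\ell_{i-1}\cdots\ell_{i+5}=m\ell m\ell'm\ell m$ with $\ell'\ne\ell$. The points $p_i$ and $p_{i+5}$ are adjacent in $\ell$, and have at least four points between them in $m$. By \eqref{eq-time}, points with consecutive numbers have at most two points between them in any line. So these two points are not swapped in any representation of $\psi_w$ as a path, and this fixes the alternation in $\ell$. Hence $\psi_w$ determines $\ell_0$, and with it $p_1$. Inductively, $\ell_i$ is the line through $p_i$ other than $\ell_{i-1}$, and $p_{i+1}$ is the point immediately preceding $p_i$ in it.
\end{proof}

Griddings are not quite unique. Suppose that $\sigma=\mu\boxplus\tau$, where $\mu$ is nonempty and has no points in the first row or first column. Let $\mu'$ be obtained by moving each point of $\mu$ one cell down and one cell to the left. Then $\tau\boxplus\mu'$ has the same underlying permutation as $\sigma$. We call $\sigma$ \emph{reduced} if it has no such initial summand $\mu$.

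\begin{lemma}\label{lem-grid}
Let $\sigma$ and $\sigma'$ be reduced path sums with the same underlying permutation. If one of the paths of $\sigma$ comes from a rich word, then $\sigma=\sigma'$.
\end{lemma}

\begin{proof}
Consider the $2k$ sets of points belonging to the disjoint occurrences of $\zeta$. In each line of $\sigma$ these sets appear one after another. So each of the $2k-2$ dividers of $\sigma'$ passes between two points of the same set and the same line of $\sigma$ parallel to it for at most one of the sets. Let $Y$ be a set for which this never happens. Points of $Y$ that share a column (or row) in $\sigma$ then share a column (or row) in $\sigma'$. The factors $ararar\,brbrb$ of $\zeta$ give the following property of $\sigma$.
\begin{quote}
$(*)$ For any ordered pair of distinct cells in a common line, $Y$ has three points in the first cell that precede, in that line, three points of $Y$ in the second.
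\end{quote}
If the points of $Y$ in two columns, or two rows, of $\sigma$ lay in a single column or row of $\sigma'$, then by $(*)$ some cell of $\sigma'$ would contain a point in three inversions. This contradicts Lemma~\ref{lem-basic}. The induced maps on columns and on rows are therefore increasing injections, so each point of $Y$ has the same cell in $\sigma$ and in $\sigma'$.

Now let $q$ be a point with cell $(i,j)$ in $\sigma$ and cell $(i',j')$ in $\sigma'$, where $i'<i$. It lies to the right of the points of $Y$ in column $i-1$ and to the left of those in column $i$, so $i'=i-1$. By Lemma~\ref{lem-basic}, $q$ is below all but at most two points of $Y$ in cell $(i,j)$, and above all but at most two points of $Y$ in cell $(i-1,j')$. The second statement rules out $j'>j$. The two together rule out $j'=j$, by $(*)$. Hence $j'<j$.

By symmetry, the column of a point decreases from $\sigma$ to $\sigma'$ if and only if its row does. If this happens to $q$, then it happens to every point that precedes $q$ in a line of $\sigma$. These points thus form an initial summand of $\sigma$ that avoids the first row and column, so there are none. The same argument with $\sigma$ and $\sigma'$ exchanged completes the proof.
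\end{proof}

\section{Adjustable Classes}\label{sec-adjustable}

Fix an integer $\nu\ge2$ and a uniformly recurrent language $\LL$ of alternating words in which every word of length greater than $\nu$ is rich. A \emph{short} path is any path with fewer than $\nu$ points. A \emph{long} path is a path $\psi_w$ with $w\in\LL$ and at least $\nu$ points. Define
\begin{align*}
	\Sh&=\text{the permutations underlying $\boxplus$-sums of short paths,}\\
	\T(\LL)&=\text{the permutations underlying $\boxplus$-sums of short and long paths, at least one long.}
\end{align*}
Note that $\Sh$ does not depend on $\LL$. By \eqref{eq-delete}, both $\Sh$ and $\Sh\cup\T(\LL)$ are classes. They are wqo by the argument of~\cite{BV}: there are finitely many short paths, the long paths are wqo because $\LL$ is, and Higman's lemma applies to their sums.

In a sum of short and long paths, each strong component is again such a sum, and so is a single path. By Lemma~\ref{lem-word}, the long paths are exactly the components with at least $\nu$ points. As they meet every line, the sum can be written uniquely as
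\begin{equation}\label{eq-normal}
	\alpha_0\boxplus\psi_{w_1}\boxplus\alpha_1\boxplus\cdots\boxplus\psi_{w_r}\boxplus\alpha_r,
\end{equation}
where the $\psi_{w_i}$ are long and the $\alpha_i$ are sums of short paths. An initial summand that misses some cell lies within $\alpha_0$, and a final summand that misses some cell lies within $\alpha_r$. So repeating the move described before Lemma~\ref{lem-grid} leads to a reduced sum with the same long paths. By that lemma, each member of $\T(\LL)$ underlies exactly one reduced path sum, and hence determines $w_1,\dots,w_r$. In particular, $\T(\LL)$ is disjoint from $\Sh$. It is also disjoint from $\T(\LL')$ if $\LL$ and $\LL'$ share no word of length greater than $\nu$.

\begin{lemma}\label{lem-gf}
Every member of $\T(\LL)$ is skew indecomposable, and those underlying a single long path are also sum indecomposable. With $G=\sum_{n\ge\nu}|\LL_{n+1}|x^n$, the generating function of $\T(\LL)$ is
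\[
	\frac{J}{P-G}-\frac{J}{P},
\]
where $J,P\in\mathbb{Z}[x]$ have constant term $1$ and do not depend on $\LL$. The same holds, with a different $J$, for the sum indecomposable members of $\T(\LL)$.
\end{lemma}

\begin{proof}
Let $\pi$ underlie \eqref{eq-normal}, with $r\ge1$. There are points $u$ in cell $(1,1)$ and $v$ in cell $(k,k)$ with $t(v)>t(u)+2$. If $\pi$ were a skew sum, then $u$ and $v$ would lie in the same summand. A point of the other summand would precede $u$ in one line and follow $v$ in another, contrary to \eqref{eq-time}.

If $\pi$ is a sum, then all points of the cells $(1,k)$ and $(k,1)$ lie in one summand. The other summand is then an initial summand of $\alpha_0$ inside cell $(1,1)$, or a final summand of $\alpha_r$ inside cell $(k,k)$. Conversely, a nonempty summand of either kind makes $\pi$ sum decomposable.

The sums of short paths form the free partially commutative monoid on the finite set $\Sigma$ of $\boxplus$-indecomposable short paths, where two generators commute when they share no line. By a theorem of Cartier and Foata~\cite{CF}, used similarly in~\cite{BJ}, the submonoid generated by any $\Sigma'\subseteq\Sigma$ has generating function $1/P_{\Sigma'}$ for some $P_{\Sigma'}\in\mathbb{Z}[x]$ with constant term $1$. Put $P=P_\Sigma$. Splitting off the largest initial summand in this submonoid shows that the elements with no initial summand in $\Sigma'$ have generating function $P_{\Sigma'}/P$. The same is true for final summands.

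Being reduced and being sum indecomposable are conditions of this form on $\alpha_0$ and $\alpha_r$. In both cases the generating function we want is therefore
\[
	\frac{P_{\Sigma'}}{P}\cdot\frac{G}{1-G/P}\cdot\frac{P_{\Sigma''}}{P}
\]
for suitable $\Sigma',\Sigma''\subseteq\Sigma$, and we take $J=P_{\Sigma'}P_{\Sigma''}$.
\end{proof}

Members of $\Sh$ can have many griddings. We select the least one, following Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter~\cite{AABRV}, and we express this selection in logic, following Braunfeld~\cite{Braunfeld}.

\begin{lemma}\label{lem-rational}
The sum indecomposable members of $\Sh$ have a rational generating function.
\end{lemma}

\begin{proof}
The lexicographically least words representing the elements of a finitely generated free partially commutative monoid form a regular language~\cite{AK}. In this language, replace each member of $\Sigma$ by a block of new symbols, one for each of its points. We obtain a regular language in bijection with the sums of short paths, in which positions correspond to points. The symbol of a point gives its cell. Two points in a common line are ordered as their blocks are, or according to their symbols if they share a block. So the horizontal and vertical orders of the points are definable in the monadic second-order logic of words.

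A gridding of the underlying permutation is a tuple of $2k-2$ initial segments of these two orders. It is a sum of short paths if and only if every strong component of its digraph is a copy of a member of $\Sigma$. This condition is expressible in monadic second-order logic, as are sum indecomposability and the lexicographic comparison of two griddings. Languages definable in this logic are regular~\cite{Buchi}. Hence the words that encode the least valid gridding of a sum indecomposable permutation form a regular language, and its generating function is rational.
\end{proof}

The rest of the paper uses these classes only through Lemma~\ref{lem-basic} and the next result. A series $B=\sum b_nx^n$ is \emph{$a$-bounded} if its coefficients are integers with $|b_n|\le a^n$. Its \emph{order} is the least $n$ with $b_n\ne0$, and is infinite if $B=0$.

\begin{proposition}\label{prop-adjust}
Let $d\ge1000$ be an integer and $k=201d$. There are an integer $N$, a class $\Sh$, a rational series $R\in\mathbb{Z}[[x]]$, and a polynomial $U\in\mathbb{Z}[x]$ with $U(0)=1$ for which the following holds. Call $B$ \emph{admissible} if it is $(d/2)$-bounded and has order at least $N$. For each $i\in\{0,1,2\}$ and admissible $B$, there is a set $\T_i(B)$ of skew indecomposable permutations such that:
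\begin{enumerate}
\item[(a)] $\Sh\cup\T_i(B)$ is a wqo class whose members underlie path sums, and $\T_i(B)$ is disjoint from $\Sh$ and from every $\T_j(B')$ with $j\ne i$;
\item[(b)] the members of $\T_i(B)$ of length at most $n$ depend only on $i$ and on $B$ modulo $x^{n+1}$;
\item[(c)] the generating function of $\T_i(B)$ is $R+UB$;
\item[(d)] if $B$ is $2$-bounded and $n\ge N$, then $\T_0(B+2^nx^n)\setminus\T_0(B)$ has at least $2^n$ members of length $n$. These are both sum and skew indecomposable, and their proper subpermutations lie in $\Sh\cup\T_0(B)$.
\end{enumerate}
The proposition also holds with (c) replaced by:
\begin{enumerate}
\item[(c$'$)] the generating function of the sum indecomposable members of $\Sh\cup\T_i(B)$ is $R+UB$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop-words} with the word $\zeta$ of Section~\ref{sec-unique}. For each sequence $(m_n)$ there is a $\nu>n_0$ such that every word of $\LL_\nu$ is rich and contains every word of $\LL_{n_0}$. This property depends only on $m_{n_0},\dots,m_\nu$, and it persists when $\nu$ increases. The space of sequences is compact, so one $\nu$ serves for all of them. Each word of $\LL$ of length greater than $\nu$ then has exactly $m_{n_0}$ distinct factors of length $n_0$. Thus languages with different values of $m_{n_0}$ share no such word.

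Take $P$ and the appropriate $J$ from Lemma~\ref{lem-gf}. Put $G_0=\sum_{n\ge\nu}15000\,d^{n+1}x^n$, and let $H$ be the integer polynomial $(1-dx)(P-G_0)$. For admissible $B$, define
\[
	G=G_0+\frac{H^2B}{1+(1-dx)HB},
	\qquad\text{so that}\qquad
	\frac1{P-G}=\frac1{P-G_0}+(1-dx)^2B.
\]
On the disc $|x|\le1/d$ we have $|B|\le2^{1-N}$. So if $N\ge\nu$ is large enough, then $|G-G_0|\le1$ on this disc, and $G-G_0$ is $d$-bounded by Cauchy's estimate. We may therefore choose $m_{n_0}=15000\,d^{n_0}+i$, then $m_n=15000\,d^n$ for $n_0<n\le\nu$, and $m_{n+1}=[x^n]G$ for $n\ge\nu$. Let $\T_i(B)=\T(\LL)$ for the resulting language.

Properties (a) and (b) are now clear. Property (c) or (c$'$) follows from Lemmas~\ref{lem-gf} and~\ref{lem-rational}, with $U=(1-dx)^2J$. In (d), the count follows from $U(0)=1$, and the statement about subpermutations follows from (a) and (b). The two languages agree up to length $n$, so each new permutation of length $n$ underlies a single long path, and Lemma~\ref{lem-gf} applies to it.
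\end{proof}

\section{The Dominant Term}\label{sec-dominant}

We now fix $c$, $\beta$, $\gamma$, $(a_n)$ and $\W$ as in Theorem~\ref{thm-main}, and apply Proposition~\ref{prop-adjust} twice.

For the \emph{small family} we take $d=1000$ and property (c), and then reverse every permutation. From now on $\Sh$ and $\T_i(B)$ refer to these reversed sets, so the members of $\T_i(B)$ are sum indecomposable. We write $k_0$, $N_0$ and $U_0$ for the data of this family, and fix $0<r_0<1/(66k_0)$ such that $|U_0(x)-1|\le1/2$ for $|x|\le r_0$. These choices are all absolute.

For the \emph{large family} we take $d=\lceil8\beta/r_0\rceil$ and property (c$'$), without reversing. We write $\K(B)$ for its class with $i=0$, and keep the symbols $k$, $R$ and $U$ for its data.

As $k/\beta$ is bounded by an absolute constant, we can fix $K$ so that $\gamma\ge K\beta$ implies $\gamma\ge\max\{N_0,16k_0k\}$. The \emph{weight} of a set of permutations is the sum of $\gamma^{-|\pi|}$ over its members. We have the following facts, by Lemma~\ref{lem-basic}, the bound $\sum_{1\le n\le\gamma}n!/\gamma^n\le3/\gamma$, and the Erd\H{o}s--Szekeres theorem.
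\begin{enumerate}
\item[(F1)] The nonempty permutations that have length at most $\gamma$ or lie in a class of the small family have weight less than $1/10$.
\item[(F2)] The nonempty members of each $\K(B)$ have weight at most $1/2$.
\item[(F3)] A permutation that lies in classes of both families has length at most $\gamma$.
\end{enumerate}

The next result uses expansions in non-integer bases, in the manner of~\cite{V10,Bevan18}. Its condition on the derivative is what allows $c$ to be arbitrarily small.

\begin{proposition}\label{prop-dominant}
There are an integer $m>\gamma$, a $2$-bounded series $B_0$ of order greater than $m$, and a class $\F$ containing all permutations of length at most $\gamma$ and none of length greater than $m$, such that the generating function $g$ of the sum indecomposable members of $\F\cup\Sh\cup\T_0(B_0)$ satisfies
\[
	g(1/\gamma)=1\qquad\text{and}\qquad c\,g'(1/\gamma)/\gamma\ge5.
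\]
\end{proposition}

\begin{proof}
Choose an integer $\ell\ge10/c$ and a real $\lambda\in(\gamma,2\gamma)$ with $(\lambda/\gamma)^\ell\le4/3$. Let $\PP_0$ consist of $\Sh\cup\T_0(0)$ and all permutations of length at most $\gamma$.

We first enlarge $\PP_0$ greedily. At each stage, let $p$ be the generating function of the members that are both sum and skew indecomposable. Initially $p(1/\lambda)<1/10$ by (F1). Consider the other permutations in order of length. Add each one whose proper subpermutations are all present, unless this would make $p(1/\lambda)$ exceed $3-2\sqrt2$, in which case we \emph{refuse} it. Some permutation is refused, since otherwise all would be added and $p$ would diverge.

We claim that the resulting class $\PP$ has $p(1/\lambda)=3-2\sqrt2$. If it falls short, then there is a greatest length $n>\gamma$ at which a refusal occurs, and after that length the shortfall is less than $\lambda^{-n}$. But the permutations of length $n+1$ provided by Proposition~\ref{prop-adjust}(d) are then all added. They contribute at least $2^{n+1}\lambda^{-n-1}>\lambda^{-n}$, a contradiction.

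Let $\N$ be the closure of $\PP$ under sums and skew sums. Its sum indecomposable members and its skew indecomposable members have the same generating function $y$, and $y=p+y^2/(1-y)$. Thus
\[
	y=\frac{1+p-\sqrt{1-6p+p^2}}{4}.
\]
As a series in $p$, this has nonnegative coefficients and radius of convergence $3-2\sqrt2$, where its value is $1-1/\sqrt2<0.3$. So $y(1/\lambda)<0.3$, while $y(1/\gamma)$ diverges. By the choice of $\lambda$, the sum indecomposable members of $\N$ of length at most $\ell$ have weight at most $0.4$.

Now start again from $\PP_0$, and add the other members of $\N$ in order of length. Stop just before the weight of the sum indecomposable members would exceed $1$, and let $m$ be the length of the permutation at which we stop. Then $m>\max\{\gamma,\ell\}$, and the weight is $1-\delta$ with $0\le\delta<\gamma^{-m}$. Let $\F$ consist of the members of the current class of length at most $m$, so that this class is $\F\cup\Sh\cup\T_0(0)$.

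Since $U_0(1/\gamma)\ge1/2$, a greedy expansion gives $\delta/U_0(1/\gamma)=\sum_{n>m}b_n\gamma^{-n}$ with integers $0\le b_n\le2\gamma\le2^n$. Put $B_0=\sum_{n>m} b_nx^n$. By Proposition~\ref{prop-adjust}(b) and (c), replacing $\T_0(0)$ by $\T_0(B_0)$ adds $U_0B_0$ to the generating function, so $g(1/\gamma)=1$. At least $0.6$ of this weight lies at lengths greater than $\ell$, so $g'(1/\gamma)/\gamma\ge0.6\ell\ge5/c$.
\end{proof}

Let $\E$ be the sum closure of $\F\cup\Sh\cup\T_0(B_0)$. It is wqo, and its generating function is $1/\omega$, where $\omega=1-g$.

Let $\Delta$ be the closed disc $|x|\le4/d$, which has $1/\gamma$ in its interior. Let $\OO$ be the ring of real power series that converge on a neighbourhood of $\Delta$. It contains every series whose coefficients are $O(\beta^n)$ or $O((33k_0)^n)$, so $\omega\in\OO$. The series $g$ has nonnegative coefficients and linear term $x$. Hence $1/\gamma$ is a simple zero of $\omega$ and its only zero with $|x|\le1/\gamma$, and
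\begin{equation}\label{eq-negative}
	\omega(x)<0\qquad\text{for }1/\gamma<x\le4/d.
\end{equation}
This change of sign is what will let disjoint sets of permutations cancel one another's poles.

\section{The Construction}\label{sec-construction}

We first arrange that adjusting our classes does not change their intersections with $\W$. As $\W$ is wqo, each of its subclasses is determined by a finite antichain, so there are countably many of them. The map $B\mapsto\W\cap\K(B)$ on the compact space of admissible series thus has countably many fibres, and they are closed by Proposition~\ref{prop-adjust}(b). By Baire's theorem, one fibre has nonempty interior. So there is an admissible polynomial $B^*$ such that $\W\cap\K(B^*+B)$ is the same for all admissible $B$ of sufficiently large order. In the same way we choose an admissible polynomial $B_2^*$ for the map $B\mapsto\W\cap(\Sh\cup\T_2(B))$.

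Our construction has as parameters a series $B$ admissible for the large family, and series $B_1$ and $B_2$ admissible for the small family. We always require their orders to exceed $m$, $\deg B^*$ and $\deg B_2^*$, and to be large enough for the previous paragraph. Define
\[
	\HH=\text{the sum closure of }\K(B^*+B),\qquad
	\X_1=\T_1(B_1)\setminus\F,\qquad
	\X_2=\T_2(B_2^*+B_2)\setminus\F.
\]
After absorbing $UB^*$ into $R$, the generating function of $\HH$ is
\[
	h=\frac1{1-R-UB}.
\]
That of $\X_i$ is $T_i+U_0B_i$ for a fixed $T_i\in\OO$. By (F3), the sum indecomposable permutations in $\HH\cap\E$ lie in $\F$. So they do not depend on $B$, and their generating function $g_0$ is a polynomial. By (F2), $g_0(1/\gamma)\le1/2$.

Call a member of $\E$ \emph{trimmed} if it is empty or its first sum component is not in $\HH$. The trimmed permutations have generating function $(1-g_0)/\omega$. If $\A$ is a subclass of $\E$, then each member of $\HH\oplus\A$ is uniquely the sum of a member of $\HH$ and a trimmed member of $\A$.

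A \emph{separator} is one of the permutations of length $n>m$ provided by Proposition~\ref{prop-adjust}(d) for the series $B_0$. There are at least $2^n$ separators of each length $n>m$, and their proper subpermutations lie in $\E$. The separators, $\X_1$ and $\X_2$ are three disjoint sets of sum indecomposable permutations. None of them meets $\E$, and by (F3) none meets $\HH$.

The remaining parameters are four disjoint finite sets $I_1$, $I_1'$, $I_2$, $I_2'$ of separators, and a finite subclass $\A_\tau\subseteq\E$ for each separator $\tau$ in them. Define the polynomials
\[
	M_1=\sum_{\tau\in I_1}\ \sum_{\substack{\pi\in\A_\tau\\ \text{trimmed}}}x^{|\pi|+|\tau|},
	\qquad
	M_2=\sum_{\tau\in I_2}\ \sum_{\pi\in\A_\tau}x^{|\pi|+|\tau|},
\]
and define $M_1'$ and $M_2'$ in the same way from $I_1'$ and $I_2'$. Let $\C'$ be the union of the following sets.
\[
\begin{array}{ll@{\qquad}l}
\text{sets}&&\text{total generating function}\\[2pt]\hline\\[-9pt]
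\HH\oplus\E&&h(1-g_0)/\omega\\
\HH\oplus\X_1\oplus\E&&h(T_1+U_0B_1)/\omega\\
\HH\oplus\A_\tau\oplus\tau\oplus\E&(\tau\in I_1)&hM_1/\omega\\
\HH\oplus\A_\tau\oplus\tau&(\tau\in I_1')&hM_1'\\
\X_2\oplus\E&&(T_2+U_0B_2)/\omega\\
\A_\tau\oplus\tau\oplus\E&(\tau\in I_2)&M_2/\omega\\
\A_\tau\oplus\tau&(\tau\in I_2')&M_2'
\end{array}
\]

\begin{proposition}\label{prop-class}
The set $\C'$ is a wqo class with generating function $F=(\Theta h+\Xi)/\omega$, where
\[
	\Theta=1-g_0+T_1+U_0B_1+M_1+\omega M_1'
	\qquad\text{and}\qquad
	\Xi=T_2+U_0B_2+M_2+\omega M_2'.
\]
The intersection $\W\cap\C'$ does not depend on $B$ or $B_2$.
\end{proposition}

\begin{proof}
Deleting an entry from a separator leaves a member of $\E$, and deleting an entry from a member of $\X_i$ leaves a member of $\X_i\cup\E$. So deleting an entry from a member of a listed set leaves a member of the same set or of $\HH\oplus\E$, and $\C'$ is a class. Each listed set is an order-preserving image of a finite product of wqo sets. There are finitely many of them, so $\C'$ is wqo.

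A member of any listed set other than the first has exactly one sum component outside $\HH\cup\E$. This component identifies the set and splits the permutation uniquely. The sets are therefore disjoint, with the stated generating functions.

Finally, whether a permutation lies in $\C'$ depends on $B$ and $B_2$ only through which of its sum components lie in $\HH$ and in $\X_2$. For a member of $\W$, this is fixed by the choice of $B^*$ and $B_2^*$.
\end{proof}

\section{Exact Enumerations}\label{sec-exact}

Let $Q$ be a real polynomial with $Q(0)=1$ whose roots all lie in $\Delta$. Then $\OO/Q\OO\cong\mathbb{R}[x]/(Q)$ is a finite-dimensional real algebra, which records values and derivatives at the roots of $Q$. Closeness and limits ``modulo $Q$'' refer to this algebra. We use the separators to reach a desired residue approximately, and the series $B_i$ to reach it exactly.

\begin{lemma}\label{lem-exact}
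For every $n_1$, the series $U_0B$, where $B$ is $2$-bounded and of order at least $n_1$, cover a neighbourhood of $0$ modulo $Q$.
\end{lemma}

\begin{proof}
We may assume that $2^{n_1}-1$ exceeds the sum of the absolute values of the coefficients of $Q$. Since $x^{n_1}U_0$ is invertible modulo $Q$, the elements $x^{n_1}U_0p$, where $p$ has degree less than $\deg Q$ and coefficients in $[-1,1]$, form a neighbourhood of $0$. Given such a $p$, choose $y_n\in[0,1)$ recursively so that $B=x^{n_1}p+Q\sum_{n\ge n_1}y_nx^n$ has integer coefficients. Then $B$ is $2$-bounded and congruent to $x^{n_1}p$.
\end{proof}

\begin{lemma}\label{lem-approx}
Suppose that every root of $Q$ has modulus greater than $1/\gamma$. Let $v\in\OO$ and $i\in\{1,2\}$. We can choose $I_i$, $I_i'$ and their classes $\A_\tau$ so that, simultaneously, $M_i+\omega M_i'$ is arbitrarily close to $v$ modulo $Q$, the value $M_i(1/\gamma)$ is arbitrarily small, and all the separators used are arbitrarily long.
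\end{lemma}

\begin{proof}
Put $z=\gamma x$. Modulo $Q$, both $x$ and $z$ are invertible, and both $x^n$ and $z^{-n}$ tend to $0$ exponentially. Let $\alpha_n$ be the number of members of $\E_n$, counting only trimmed ones if $i=1$. The generating function of $(\alpha_n)$ is $(1-g_0)/\omega$ or $1/\omega$, so $\alpha_n\sim\alpha\gamma^n$ for some $\alpha>0$.

Consider a subclass of $\E$ made up of all members of length less than $n$ and a proportion $\theta$ of the $\alpha_n$ counted members of length $n$. We call $n$ its \emph{cutoff}. For now we allow any real $\theta\in[0,1]$. By dominated convergence, the generating function of its counted members satisfies
\begin{equation}\label{eq-cutoff}
	\frac1{\alpha z^n}\Big(\sum_{j<n}\alpha_jx^j+\theta\alpha_nx^n\Big)\longrightarrow\sum_{j\ge1}z^{-j}+\theta=\frac1{z-1}+\theta
\end{equation}
modulo $Q$ as $n\to\infty$.

Choose a real polynomial $p\equiv-\omega$ modulo $Q$. By \eqref{eq-negative}, it is positive at the positive roots of $Q$. Adding a large multiple of $(1+x)^eQ^2$ with $e>\deg p$, we may assume that $p$ is positive on $[0,\infty)$ and that $\deg p\ge\deg Q$. By the theorem of Poincar\'e and P\'olya~\cite[\S2.24]{HLP}, all coefficients of $(1+x)^jp$, up to its degree, are then positive for large $j$. Taking $q=(1+x)^jp$ and $q'=(1+x)^j$, we obtain polynomials
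\[
	q=\sum_j q_jz^j\quad\text{and}\quad q'=\sum_j q_j'z^j
\]
with positive coefficients such that $q+\omega q'\equiv0$ and $\deg q\ge\deg Q$.

Let $\Lambda$ be a large constant, let $s$ be a large integer, and put $n=s^2$. For each $j$, place $\lfloor\Lambda q_j\rfloor$ separators in $I_i$ and $\lfloor\Lambda q_j'\rfloor$ separators in $I_i'$, all of length $s$, and give their classes cutoff $n+j$. There are enough separators once $s$ is large. For the separators of $I_i$ with $j<\deg Q$ use the proportion $\frac12+\vartheta_j$, and for all others use $\frac12$. Modulo $Q$, the quantity $(M_i+\omega M_i')/(\alpha x^sz^n)$ is an affine function of $(\vartheta_j)$. By \eqref{eq-cutoff}, as $s\to\infty$ it converges to
\[
	\Big(\frac1{z-1}+\frac12\Big)\Big(\sum_j\lfloor\Lambda q_j\rfloor z^j+\omega\sum_j\lfloor\Lambda q_j'\rfloor z^j\Big)+\sum_{j<\deg Q}\lfloor\Lambda q_j\rfloor\vartheta_jz^j.
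\]
The first term is bounded independently of $\Lambda$, because $q+\omega q'\equiv0$. The powers $z^j$ with $j<\deg Q$ form a basis modulo $Q$. We can therefore fix $\Lambda$ so that this limiting affine map is invertible and vanishes at a point with all $|\vartheta_j|<1/4$.

Since $n=s^2$, we have $v/(\alpha x^sz^n)\to0$. So for large $s$, the congruence $M_i+\omega M_i'\equiv v$ has a real solution with all $|\vartheta_j|<1/2$. Rounding the numbers of permutations to integers introduces an error of $x^{s+n}$ times a bounded element, which tends to $0$. Finally, the number of separators is fixed, so $M_i(1/\gamma)=O(s^2\gamma^{-s})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $f=\sum a_nx^n$, so that $f-c/(1-\gamma x)\in\OO$. We choose the parameters in three steps. In the first two we keep $B=0$, so that $h$ is the rational function $h_0=1/(1-R)$.

\minisec{Removing the poles of $h_0$}
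Let $Q_1$ have as its roots the poles of $h_0$ in $\Delta$, with multiplicity. By (F2), they have modulus greater than $1/\gamma$, and $h_0(1/\gamma)\le2$. Use Lemma~\ref{lem-approx} to make $M_1+\omega M_1'$ close to $-(1-g_0+T_1)$ modulo $Q_1$, with $M_1(1/\gamma)<1/2$. Then use Lemma~\ref{lem-exact} to choose a $2$-bounded $B_1$ for which $\Theta\equiv0$ modulo $Q_1$. Now $\Theta h_0\in\OO$, and $\Theta(1/\gamma)<2$ by (F1).

\minisec{Matching the remaining poles}
The series $v=\omega f-\Theta h_0-T_2$ lies in $\OO$. The value of $\omega f$ at $1/\gamma$ is $c\,g'(1/\gamma)/\gamma\ge5$, so $v(1/\gamma)\ge5-4-1/10>0$. Let $(1-\gamma x)Q_2$ have as its roots the zeros of $\omega$ in $\Delta$, with multiplicity. A residue modulo this polynomial amounts to a value at $1/\gamma$ together with a residue modulo $Q_2$.

Place one unused separator $\tau$ in $I_2$, and build $\A_\tau$ by adding the members of $\E$ in order of length. Its contribution to $M_2(1/\gamma)$ grows without bound, in steps of at most $\gamma^{-|\tau|}$. By taking $\tau$ long, we can bring this contribution arbitrarily close to $v(1/\gamma)$. Next apply Lemma~\ref{lem-approx}, with further unused separators, to $v$ minus the contribution of $\tau$ to $M_2$. This brings $M_2+\omega M_2'$ arbitrarily close to $v$ modulo $Q_2$, while changing its value at $1/\gamma$ arbitrarily little. By Lemma~\ref{lem-exact}, we can now choose a $2$-bounded $B_2$ with
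\[
	\Xi\equiv\omega f-\Theta h_0\pmod{(1-\gamma x)Q_2}.
\]
The generating function $F_0=(\Theta h_0+\Xi)/\omega$ of the present class $\C'$ then satisfies $f-F_0\in\OO$.

\minisec{Matching the coefficients}
From here on we change only $B$ and $B_2$. By Proposition~\ref{prop-class}, the generating function $W\in\OO$ of $\W\setminus\C'$ is unaffected. The series $D=f-F_0-W$ lies in $\OO$ and has integer coefficients. Let $D_j$ be obtained from $D$ by deleting the terms of degree less than $j$. It suffices to change the generating function of $\C'$ from $F_0$ to $F_0+D_j$, for some $j$.

By Fatou's lemma on rational series with integer coefficients, $1-R=P_1/P_2$ for some $P_1,P_2\in\mathbb{Z}[x]$ with constant term $1$. The series $\Theta UP_2^2\in\OO$ has integer coefficients and constant term $1$. Let $Q_3$ have as its roots the zeros of this series in $\Delta$, with multiplicity. As $j\to\infty$, we have $\omega D_j\to0$ uniformly on a neighbourhood of $\Delta$, and hence modulo $Q_3$. By Lemma~\ref{lem-exact}, for large $j$ there are $2$-bounded series $C_j$, with orders tending to infinity, such that $U_0C_j\equiv\omega D_j$ modulo $Q_3$. Then
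\[
	Y_j=\frac{\omega D_j-U_0C_j}{\Theta UP_2^2}
\]
lies in $\OO$ and has integer coefficients, and its order tends to infinity. By the maximum principle on a slightly larger disc, $Y_j\to0$ uniformly on $\Delta$. For large $j$, the integer series
\[
	B=\frac{P_1^2Y_j}{1+UP_1P_2Y_j}
\]
is therefore analytic and of modulus at most $1$ on $\Delta$. So it is $(d/4)$-bounded, and its order is as large as we wish. We use this series $B$, and replace $B_2$ by $B_2+C_j$, which is admissible for large $j$. A direct calculation gives
\[
	h=\frac1{P_1/P_2-UB}=h_0+UP_2^2Y_j.
\]
Thus $\Theta h+\Xi$ increases by $\Theta UP_2^2Y_j+U_0C_j=\omega D_j$, and the generating function of $\C'$ becomes $F_0+D_j$.

The class $\C=\C'\cup\W$ is wqo and contains $\W$. Its generating function is $F_0+D_j+W=f-(D-D_j)$, so $|\C_n|=a_n$ for all $n\ge j$.
\end{proof}

\section{Concluding Remarks}\label{sec-concluding}

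\noindent{\bf The constant.}
We have not tried to optimise $K$, and the value given by our proof is very large. The theorem is false with $K=1$. Indeed, the case $\beta=1$ makes every $\gamma\ge K$ a growth rate, whereas Vatter~\cite{V19} showed that permutation classes have only countably many growth rates below $\xi\approx2.305$. Thus $K\ge\xi$.

\minisec{The error term}
Corollary~\ref{cor-universal} describes the enumerations of wqo classes completely modulo rational functions, but Theorem~\ref{thm-main} gives only a sufficient condition for a sequence itself to occur. In particular, the obstruction above says nothing about large $\gamma$, and we have not been able to settle the following.

\begin{question}
Is there a $\gamma_0$ such that, whenever $\gamma\ge\gamma_0$ and $\beta<\gamma$, every integer sequence $\gamma^n+O(\beta^n)$ eventually agrees with the enumeration of a wqo permutation class?
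\end{question}

Our method absorbs an error of size $\beta^n$ by using more than $\beta^n$ paths of length $n$, and their subpermutations are exponentially more numerous still. A positive answer would seem to need a different way of adjusting the count.

\end{document}
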